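\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Definition}{Definition}

\title{A Short Proof of the Anti-Folk Theorem with Endogenous Records}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} I give a short proof of the anti-folk theorem in Pei (2024): when randomly matched players can erase signals from their records and live long enough, they take their dominant action with probability close to one in every steady state equilibrium. The proof compares two geometric series. One is what the current members of a population would earn by freezing their records, and the other is what the whole population earns in equilibrium. In games without dominant actions, the same comparison shows that play in almost every match is close to a stage-game Nash equilibrium.

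\section{Introduction}\label{sec1}

Why should longer lives make a community less cooperative? Pei (2024, Theorem 1) shows that cooperation must vanish when players can erase signals about their behavior and their survival probability tends to one, holding their time preference fixed. This paper derives his theorem, in its full generality, from one accounting inequality.

For an illustration, suppose that everyone is matched in every period and that payoffs are non-negative. In a steady state, a population earns the same total payoff $U$ in each period, so the players who are alive today collect at most $U$ in any future period. Each of them could instead \textit{freeze} his record, by taking his dominant action and erasing his signal from now on. He would then be treated for the rest of his life as he is treated today, and would never again pay the cost of cooperation. On average, this yields $U$ \textit{plus} the population's cost of cooperation, for as long as he survives. When deaths are rare, the two observations are compatible with equilibrium only if that cost is close to zero.

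After discussing earlier work, I describe the model in Section \ref{sec2} and prove the theorem in Section \ref{sec3}. Section \ref{sec4} comments on the rate of convergence and on the scope of the argument.

\paragraph{Related Literature:} The model and the theorem are due to Pei (2024), who builds on the steady state framework of Clark, Fudenberg and Wolitzky (2021). His proof follows a player through his life. It (i) introduces continuation values and writes a one-period incentive constraint in terms of the signal distribution and the record transition rule, (ii) deduces that the expected continuation value rises from one age to the next at least in proportion to the probability of cooperating, (iii) telescopes these increments, and (iv) weights the result by the age distribution. My proof dispenses with these steps. In particular, it never shows or uses that continuation values are monotone.\footnote{The journal version, Pei (2025), also lets players add signals, and its abstract again traces the result to the monotonicity of continuation values. My numbering and my step-by-step comparison refer to the arXiv version. I have not checked the journal version's proof, and I do not treat players who can add signals but cannot erase them.}

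Both of my ingredients have precedents. Freezing is Pei's deviation. He uses it for one period in proving his Theorem 1, and permanently in proving his Theorem 4, where it bounds the \textit{other} population's cooperation away from one in the prisoner's dilemma. My bound on equilibrium payoffs is a one-sided version, allowing for entry and exit, of a familiar fact about Markov chains: under a stationary distribution, the mean of the normalized discounted payoff equals the mean flow payoff (Singh, Jaakkola and Jordan 1994; Sutton and Barto 2018, Section 10.4). What I add is that setting one against the other proves the theorem. No result from these works is used below.

\section{The Baseline Model}\label{sec2}

The model is that of Pei (2024). Time is indexed by $t\in\mathbb{Z}$, and each of two populations $i\in\{1,2\}$ has unit mass. A member of population $i$, or \textit{player $i$}, survives from one period to the next with probability $\overline{\delta}_i\in[0,1)$ and is otherwise replaced by an entrant. In every period, he is matched with probability $p\in(0,1]$ to a uniformly drawn member of the other population. The pair play a stage game with finite action sets $A_1,A_2$ and payoffs $u_1,u_2$. A player earns $0$ when he is unmatched and after he exits. He maximizes the expected sum of his payoffs, discounted by his \textit{time preference} $\widehat{\delta}_i\in[0,1)$. His effective discount factor is thus $\delta_i\equiv\widehat{\delta}_i\overline{\delta}_i$.

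Player $i$ carries a \textit{record} $r_i$ in a countable set $R_i$, drawn from $\Psi_i^0\in\Delta(R_i)$ when he enters. Matched players see both records and then choose actions. Next, player $i$ receives a signal $s_i$ from a finite set, whose distribution may depend on both actions and both records. He may \textit{erase} it, which turns it into the null signal $\emptyset$. His next record is drawn from a distribution that depends on the two records and the two resulting signals if he is matched, and on his own record otherwise.

\begin{Definition}
Player $i$ has a regular record system if his record stays unchanged with probability one whenever he is unmatched or his signal is $\emptyset$.
\end{Definition}

A strategy $\sigma_i$ specifies a mixed action $\sigma_i^a(r_1,r_2)$ and an erasure probability $\sigma_i^e(r_i,s_i)$. A \textit{steady state equilibrium} consists of strategies $(\sigma_1,\sigma_2)$ and record distributions $(\mu_1,\mu_2)$ such that, for each $i$, the strategy $\sigma_i$ is optimal given $\sigma_{-i}$ and these distributions, and
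\begin{equation}\label{steady}
\mu_i=(1-\overline{\delta}_i)\Psi_i^0+\overline{\delta}_i\,\mu_iP_i,
\end{equation}
where $P_i$ is the equilibrium transition matrix of a surviving player's record. As in Pei's proof, optimality applies at every record that has positive mass.\footnote{Optimality at entry would suffice, since $\delta_i>0$ in the results below. Iterating (\ref{steady}) gives $\mu_i=(1-\overline{\delta}_i)\sum_{k\geq0}\overline{\delta}_i^{\,k}\Psi_i^0P_i^k$. So if $\mu_i(r)>0$, the first time $\tau$ at which an entrant's record chain reaches $r$ is finite with positive probability. Every deviation I use at $r$ keeps the record at $r$, so it can be implemented by changing $\sigma_i$ at $r$ alone. The entrant's gain from this change is $\mathbb{E}[\delta_i^{\tau}]>0$ times the gain at $r$. Hence the gain at $r$ cannot be positive.}

In a \textit{random match}, the records are drawn independently from $\mu_1$ and $\mu_2$, and the actions are then drawn from $\sigma_1^a(r_1,r_2)$ and $\sigma_2^a(r_1,r_2)$. The \textit{average probability} of an action is its probability in a random match.

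\section{Impossibility of Cooperation When Turnover Is Slow}\label{sec3}

I now state Theorem 1 of Pei (2024).

\begin{Theorem}\label{Theorem1}
Let player $i$ have a regular record system and a strictly dominant stage-game action $a_i^*$. Given $\widehat{\delta}_i\in(0,1)$ and $\varepsilon>0$, there is a cutoff $\delta^*\in(0,1)$, determined by $\varepsilon$, $\widehat{\delta}_i$ and $u_i$ alone, such that if $\overline{\delta}_i>\delta^*$, then the average probability of $a_i^*$ exceeds $1-\varepsilon$ in every steady state equilibrium.
\end{Theorem}

The cutoff is the same for all matching probabilities, signal distributions and regular record systems, and nothing is assumed about the other population.

\begin{proof}[Proof of Theorem 1:]
Since matching and survival are exogenous, adding a constant to $u_i$ does not affect incentives. So let $\min u_i=0$ and $\max u_i=M$. Fix $c>0$ such that $u_i(a_i^*,a_{-i})\geq u_i(a_i,a_{-i})+c$ for all $a_i\neq a_i^*$ and all $a_{-i}$. Given an equilibrium, let $U\in[0,M]$ be player $i$'s expected payoff in a random match, and let $\pi$ be the average probability that he does not play $a_i^*$. Call the unit mass of players in population $i$ who are alive in period $0$ the \textit{incumbents}, and consider their payoffs in period $t\geq0$.

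\textit{In equilibrium, the incumbents earn at most $pU$ in total.} Indeed, the whole population earns $pU$ in every period, and those who entered after period $0$ earn a non-negative amount.

\textit{Their payoffs from unilaterally freezing add up to at least $p\overline{\delta}_i^{\,t}(U+c\pi)$.} An incumbent who always plays $a_i^*$ and always erases his signal keeps his period-$0$ record, by regularity. He is alive and matched in period $t$ with probability $p\overline{\delta}_i^{\,t}$, whatever that record is. Period-$0$ records have distribution $\mu_i$, so on average over incumbents, his partner acts as in a random match. In a random match, switching to $a_i^*$ raises the expected payoff from $U$ to at least $U+c\pi$.

No incumbent gains from freezing. Multiplying by $\widehat{\delta}_i^{\,t}/p$ and summing over $t\geq0$ therefore gives
\begin{equation}\label{key}
\frac{U+c\pi}{1-\widehat{\delta}_i\overline{\delta}_i}\;\leq\;\frac{U}{1-\widehat{\delta}_i},
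\qquad\text{that is,}\qquad
c\pi\;\leq\;U\,\frac{\widehat{\delta}_i(1-\overline{\delta}_i)}{1-\widehat{\delta}_i}.
\end{equation}
Since $U\leq M$, we have $\pi<\varepsilon$ whenever $M(1-\overline{\delta}_i)<\varepsilon c(1-\widehat{\delta}_i)$.
\end{proof}

Dominance was used only to bound the stage-game gain from freezing. In any game, a player who freezes his record can play a myopic best reply to each partner, which leads to the following result. I measure the distance between two mixed action profiles by the total variation distance between the distributions they induce on $A_1\times A_2$.

\begin{Corollary}\label{Cor1}
Let both record systems be regular. Given $\widehat{\delta}_1,\widehat{\delta}_2\in(0,1)$ and $\varepsilon>0$, there is a cutoff $\delta^*\in(0,1)$, determined by $\varepsilon$ and $(\widehat{\delta}_1,\widehat{\delta}_2,u_1,u_2)$ alone, with the following property. If $\overline{\delta}_1,\overline{\delta}_2>\delta^*$, then in every steady state equilibrium, the mixed action profile in a random match is within $\varepsilon$ of some stage-game Nash equilibrium with probability greater than $1-\varepsilon$.
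\end{Corollary}

The proof is in Appendix \ref{secA}. Because Nash equilibria use only rationalizable actions, both players then take rationalizable actions with probability greater than $1-2\varepsilon$. This recovers Corollary 1 of Pei (2024).

\section{Concluding Remarks}\label{sec4}

The proof rests on two features of the model: a player can keep his record whatever he does, and the population's total payoff is constant over time. I close with two remarks, neither of which is needed for Theorem \ref{Theorem1}.

\paragraph{Rate of Convergence:} By (\ref{key}), cooperation vanishes whenever $(1-\overline{\delta}_i)/(1-\widehat{\delta}_i)\to0$, even if $\widehat{\delta}_i\to1$. The last line of Pei's proof has a somewhat smaller bound than (\ref{key}). One obtains it by counting the later entrants as well, and letting each of them freeze upon entry. Let $W\geq U+c\pi$ and $W_0\geq0$ be the expected payoffs from $a_i^*$ in a match when player $i$'s record is drawn from $\mu_i$ and from $\Psi_i^0$, respectively. In period $t$, equilibrium payoffs add up to $pU$, while payoffs from freezing add up to $p\{\overline{\delta}_i^{\,t}W+(1-\overline{\delta}_i^{\,t})W_0\}$. Discounting and summing as before,
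\[
W_0+\frac{1-\widehat{\delta}_i}{1-\delta_i}(W-W_0)\leq U.
\]
Equation (\ref{steady}) gives $W\leq(1-\overline{\delta}_i)W_0+\overline{\delta}_iM$, so $W-W_0\leq\overline{\delta}_iM$. Therefore
\[
c\pi\;\leq\;W-U\;\leq\;\frac{\widehat{\delta}_i(1-\overline{\delta}_i)}{1-\delta_i}(W-W_0)\;\leq\;M\,\frac{\delta_i(1-\overline{\delta}_i)}{1-\delta_i},
\]
which is inequality (3.5) in Pei (2024).

\paragraph{Larger Groups and Costly Erasure:} The proof is unchanged when a match contains one player from each of $n\geq2$ populations, with $a_{-i}$ standing for the actions of all partners. If each erasure costs $\kappa\geq0$, let $U$ be the payoff gross of these costs. The incumbents still earn at most $pU$ per period in equilibrium, and freezing now yields at least $U+c\pi-\kappa$ per match on average. The upper bound on $\pi$ implied by (\ref{key}) thus rises by $\kappa/c$.

\appendix
\section{Proof of Corollary 1}\label{secA}

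Normalize each $u_i$ to have minimum $0$ and maximum $M_i$. For a mixed action profile $\alpha$, let
\[
g_i(\alpha)\equiv\max_{a_i\in A_i}u_i(a_i,\alpha_{-i})-u_i(\alpha).
\]
The function $g_1+g_2$ is continuous, non-negative, and zero exactly at the Nash equilibria. The set $K$ of profiles at distance at least $\varepsilon$ from every Nash equilibrium is compact. Hence there is $\eta>0$, depending only on $(\varepsilon,u_1,u_2)$, such that $g_1+g_2\geq\eta$ on $K$.

Fix an equilibrium, and let $\alpha=(\sigma_1^a(r_1,r_2),\sigma_2^a(r_1,r_2))$ be the profile in a random match. Repeat the proof of Theorem \ref{Theorem1} for population $i$, except that an incumbent who freezes now plays a stage-game best reply to $\sigma_{-i}^a(r_1,r_2)$. This is feasible since he sees both records. Averaged over incumbents, it yields $U+\mathbb{E}[g_i(\alpha)]$ per match, so (\ref{key}) holds with $\mathbb{E}[g_i(\alpha)]$ in place of $c\pi$. It follows that
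\[
\eta\Pr(\alpha\in K)\;\leq\;\mathbb{E}[g_1(\alpha)+g_2(\alpha)]\;\leq\;\sum_{i=1}^2M_i\,\frac{\widehat{\delta}_i(1-\overline{\delta}_i)}{1-\widehat{\delta}_i}.
\]
The right-hand side is less than $\eta\varepsilon$ once $\overline{\delta}_1$ and $\overline{\delta}_2$ exceed a cutoff that depends only on $\varepsilon$ and $(\widehat{\delta}_1,\widehat{\delta}_2,u_1,u_2)$. \qed

\end{document}
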